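\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Cp}{\mathbf C_+}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\hg}{\widehat\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

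\title{Normal diffusion for the generalized Langevin equation\\ with vanishing static friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equilibrium generalized Langevin equation (GLE) for heat baths whose spectral density vanishes at zero frequency, so that a free particle is superdiffusive or ballistic. We prove that any periodic potential with no direction of translation invariance, however weak, restores normal diffusion: the rescaled position converges to a Brownian motion with finite, positive definite covariance. The result holds in every dimension and needs no Markovian approximation. It covers the fractional Langevin equation and confirms a numerical prediction of Siegle, Goychuk, Talkner and H\"anggi. The proof rests on a hypocoercive estimate with explicit dependence on the parameters, which we establish in a space of adapted processes.
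\end{abstract}

\section{Introduction}

A particle in contact with a heat bath that has memory is commonly described by the \emph{generalized Langevin equation}~\cite{Kubo,Zwanzig}
\begin{equation}\label{eq:gle}
\ddot q_t=-\eps\nabla V(q_t)-\int_0^t\gamma(t-u)\,\dot q_u\dd u+F(t),
\qquad \E\big[F(t)F(u)^{\mathsf T}\big]=\gamma(|t-u|)\,\mathbf I_d .
\end{equation}
Here $q_t\in\R^d$, the force $F$ is a centered stationary Gaussian process, $\eps$ is the amplitude of the potential, and units are such that mass and temperature equal~1. The bath is characterized by its \emph{spectral density} $\rho(\omega)=\int_0^\infty\gamma(t)\cos(\omega t)\dd t$, whose value at the origin is the \emph{static friction}. This paper concerns \emph{super-Ohmic} baths, for which $\rho(0)=0$.

When $V=0$ the equation is linear, and its longtime behavior is dictated by $\rho$ near the origin~\cite{MOBH}. The motion is diffusive if $0<\rho(0)<\infty$ and subdiffusive if $\rho$ diverges; see~\cite{DN} for rigorous statements. If instead $\rho(\omega)\sim\omega^a$ with $a>0$, the mean squared displacement grows like $t^{1+a}$ for $a<1$ and like $t^2$ for $a>1$.

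\paragraph{Effective diffusion in a periodic potential.}
For periodic $V$, a functional central limit theorem is known for Langevin dynamics (see~\cite{HP}) and for kernels that are finite positive sums of exponentials~\cite{OP}. Pavliotis, Stoltz and Vaes~\cite{PSV} analyzed the resulting diffusion coefficient in several limits. The static friction is positive in all these works.

For anomalous diffusion, simulations indicate a marked asymmetry. Goychuk~\cite{Goychuk} found that subdiffusion is asymptotically unaffected by a periodic potential. By contrast, for the ballistic model of Bao~\cite{Bao}, Siegle, Goychuk, Talkner and H\"anggi~\cite{SGTH} found that a periodic potential with arbitrarily low barriers makes the motion diffusive, after a transient that can be extremely long. Related super-Ohmic models are simulated in~\cite{SGH10,SGH11}. To our knowledge this prediction has not been proved for any kernel. The mathematical work on long memory in~\cite{GHMN,HMN} concerns stationary states in confining potentials, and the limits obtained in~\cite{LWL} for vanishing static friction concern small mass and short memory.

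\paragraph{Hypocoercivity.}
Our starting point is the method of~\cite{PSV}, which builds on~\cite{Herau,Villani}. Dissipation is passed from the noise to the momentum and then to the position by means of mixed products of consecutive derivatives. Every constant is tracked in terms of the parameters, and this is what makes the estimate useful for the diffusion coefficient.

Three obstacles arise when $\rho(0)=0$. First, the noise no longer reaches the zero-frequency part of the momentum. The only remaining link is the commutator $\nabla^2V\,\nabla_p$ of $\nabla_q$ with the force. This is an error term in~\cite{PSV}, and here it must supply the coercivity. Second, the link degenerates where the Hessian is singular, and also at high speed, because a fast particle averages out the potential, as in chains of rotors~\cite{CEP}. Third, fractional kernels have no finite-dimensional Markovian representation.

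\paragraph{Our contributions.}
\begin{itemize}
\item We prove a functional central limit theorem, with positive definite diffusion matrix, for a class of super-Ohmic baths that includes power laws of any order at the origin. Our nondegeneracy condition on $V$ is necessary.
\item We bound the diffusion matrix and the length of the superdiffusive transient by powers of $1/\eps$.
\item We obtain a hypocoercive estimate for~\eqref{eq:gle} in which the generator is replaced by an operator on adapted processes. Its constant is polynomial in a momentum cutoff, so large momenta cost only a logarithm of the time horizon. We then remove the logarithm by showing that the past has little influence on the displacement.
\end{itemize}
We borrow several other tools. The noise is given a causal representation, as in~\cite{Hairer,HMN}. Our functional calculus is a concrete case of that of Sz.-Nagy and Foias~\cite{SNF}. The last step uses the limit theorems of~\cite{MW,PU}.

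Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:hypo} proves the hypocoercive estimate, and Section~\ref{sec:limit} deduces the diffusive limit. Section~\ref{sec:conclusions} lists some open questions. The two appendices contain the facts we need about the bath and about the stationary solution.

\section{Model and main results}\label{sec:model}

We take $V\in C^3(\R^d)$ periodic with respect to a lattice $\Gamma$, write $\T=\R^d/\Gamma$, and let $\eps\in(0,1]$. Since $V$ is arbitrary, potentials of any amplitude are included. Constants $c,C>0$ may depend on $\rho$ and $V$, but never on $\eps$ or on time. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable and $\Cp=\{\Re s>0\}$.

\subsection{Model}

\paragraph{The heat bath.}
\begin{assumption}\label{ass:rho}
The function $\rho\colon(0,\infty)\to(0,\infty)$ is $C^1$, and there are $A>0$ and $\delta\in(0,\frac12]$ such that
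\[
\omega|\rho'(\omega)|\leq A\rho(\omega),\qquad
\rho(\omega)\leq A\,\varpi(\omega),\qquad\text{where}\quad \varpi(\omega):=\max(\omega^\delta,\omega^{1-\delta}).
\]
\end{assumption}
The following densities satisfy this assumption.
\begin{itemize}
\item $\rho(\omega)=\omega^a$ with $0<a<1$, which gives the superdiffusive fractional Langevin equation.
\item $\rho(\omega)=\omega^a(1+\omega^2)^{-b}$ with any $a>0$ and $a-2b<1$.
\item Any bounded rational density that vanishes only at the origin. This includes Bao's model, for which $\rho(\omega)\propto\omega^2/[(\omega^2+\lambda_1^2)(\omega^2+\lambda_2^2)]$.
\end{itemize}
We extend $\rho$ evenly and set $\gamma(t)=\pi^{-1}\int_\R\e^{\ri\omega t}\rho(\omega)\dd\omega$, which in general is a distribution. For $s\in\Cp$, let
\begin{equation}\label{eq:symbols}
\hg(s)=\frac2\pi\int_0^\infty\fr{s\,\rho(\omega)}{s^2+\omega^2}\dd\omega,\qquad
Z(s)=s+\hg(s),\qquad
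J(s)=\exp\left(\frac1\pi\int_0^\infty\frac{s\log\rho(\omega)}{s^2+\omega^2}\dd\omega\right).
\end{equation}
Thus $\hg$ is the Laplace transform of the kernel, and $J$ is the outer function with modulus $\sqrt\rho$ on the imaginary axis. We fix an integer $m\geq A/2$. The next lemma is proved in Appendix~\ref{app:symbols}.

\begin{lemma}\label{lem:symbols}
For $s,z\in\Cp$, we have $\Re\hg(s)>0$ and
\[
|\hg(s)|\leq C\varpi(|s|),\qquad
c\min(|s|,|s|^{-1})^{2m}\leq|J(s)|^2\leq C\varpi(|s|),\qquad
|J(s)-J(z)|^2\leq C\varpi(|s-z|).
\]
\end{lemma}
In particular, $J$ extends continuously to the imaginary axis, where $|J(\ri\omega)|^2=\rho(\omega)$. Also, $|Z(s)|\geq c_\lambda(1+|s|)$ on each half-plane $\Re s\geq\lambda>0$.

Let $\D=-\mathrm d/\mathrm dt$, so that the Fourier multiplier $f(\D)$ multiplies $\e^{-\ri\omega t}$ by $f(\ri\omega)$. If $f$ is analytic in $\Cp$ with polynomial growth, then $f(\D)$ is \emph{anticausal} by the Paley--Wiener theorem: the restriction of $f(\D)x$ to $(t,\infty)$ depends only on the restriction of $x$ to $(t,\infty)$. Let $W$ be a two-sided Brownian motion in $\R^d$, and put $\theta=(1-\delta)/2$. We realize the noise as
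\[
F(x)=\sqrt2\int_\R\big(J(\D)x\big)(u)\dd W_u,\qquad x\in H^\theta(\R).
\]
This generalized process has covariance $\gamma\,\mathbf I_d$.

\paragraph{The stationary solution.}
The function $1/Z$ has positive real part, and $s/Z(s)\to1$ as $s\to+\infty$. By Herglotz's theorem, $1/Z$ is the Laplace transform of $R(t)=\int\e^{\ri\omega t}\sigma(\mathrm d\omega)$ for a symmetric probability measure $\sigma$. In particular $|R|\leq1$.

Let $q_0$, $p_0$ and $W$ be independent, with $p_0$ standard Gaussian and with $q_0$ distributed on a unit cell with density proportional to $\e^{-\eps V}$. The velocity of the free particle is
\begin{equation}\label{eq:free}
v_t=R(t)p_0+F(r_t),\qquad r_t(u)=R(t-u)\big(\one_{0<u<t}-\one_{t<u<0}\big).
\end{equation}
We define the solution of~\eqref{eq:gle}, for all $t\in\R$, by
\begin{equation}\label{eq:mild}
q_t=q_0+\int_0^tp_u\dd u,\qquad p_t=v_t-\eps\int_0^tR(t-u)\nabla V(q_u)\dd u .
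\end{equation}
This Volterra equation has a unique solution by Picard iteration. For continuous $\gamma$, it is the variation of constants formula for~\eqref{eq:gle}.

Let $G\in L^2_{\rm loc}[0,\infty)$ be the function with Laplace transform $J/Z$. Then
\begin{equation}\label{eq:G}
\big(J(\D)r_t\big)(u)=G(t-u)\one_{u<t}\qquad\text{for }t,u>0 .
\end{equation}
The function $G$ does not vanish almost everywhere on any interval $(0,h)$. Otherwise $J/Z$ would decay exponentially along the real axis, contradicting Lemma~\ref{lem:symbols}.

For $t\geq0$, let $\F_t$ be the completed $\sigma$-field generated by $q_0$, $p_0$ and the increments of $W$ before time $t$. Let $\tau_tq=q_{t+\cdot}$ denote the shift. The following is proved in Appendix~\ref{app:stationary}.

\begin{proposition}\label{prop:stationary}
The process $v$ is well defined, stationary and Gaussian, with covariance $R\,\mathbf I_d$. The process $(q_t\bmod\Gamma)_{t\in\R}$ is stationary, and each $p_t$ is standard Gaussian. For $t\geq0$, the $\sigma$-field $\F_t$ is the completion of the one generated by $(q_u\bmod\Gamma)_{u\leq t}$.
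\end{proposition}

\subsection{Main results}

\begin{assumption}\label{ass:V}
There is no $\xi\neq0$ such that $\xi\cdot\nabla V\equiv0$.
\end{assumption}
In dimension one, this only says that $V$ is not constant. Since $\xi\cdot\nabla V$ has mean zero on $\T$, it is equivalent to require that $\nabla^2V\,\xi\not\equiv0$ for every $\xi\neq0$.

\begin{theorem}[Normal diffusion]\label{thm:main}
Suppose that Assumptions~\ref{ass:rho} and~\ref{ass:V} hold. For every $\eps\in(0,1]$, there is a symmetric positive definite matrix $D_\eps$ such that, as $n\to\infty$,
\[
\big(n^{-1/2}q_{nt}\big)_{t\geq0}\ \Rightarrow\ \big(\sqrt{2D_\eps}\,\overline W_t\big)_{t\geq0}\qquad\text{in }C([0,\infty),\R^d),
\]
where $\overline W$ is a standard Brownian motion. Moreover, there are constants $C,K$ independent of $\eps$ such that $|D_\eps|\leq C\eps^{-K}$ and, for all unit vectors $\xi$ and all $t\geq1$,
\begin{equation}\label{eq:msd}
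\Big|\E\big[(\xi\cdot(q_t-q_0))^2\big]-2t\,\xi\cdot D_\eps\xi\Big|\leq C\eps^{-K}t^{1-\delta/3}.
\end{equation}
\end{theorem}

\begin{remark}
Assumption~\ref{ass:V} is necessary. If $\xi\cdot\nabla V\equiv0$ for a unit vector $\xi$, then $\xi\cdot p=\xi\cdot v$. The Laplace transform of the mean squared displacement along $\xi$ is then $2/(\lambda^2Z(\lambda))$. This is at least $c\lambda^{-2-\delta}$ for small $\lambda$, which rules out linear growth.
\end{remark}

Theorem~\ref{thm:main} follows from an estimate for general time averages. We call \emph{local observable} a $C^1$ function $\varphi$ on $L^2((0,\ell);\R^d)$ whose gradient is uniformly bounded in $L^\infty(0,\ell)$, and which is unchanged when a constant in $\Gamma$ is added to its argument. Without loss of generality $\ell\geq3$. We set
\[
S_t=\int_0^t\big(\varphi(\tau_uq)-\E\varphi(q)\big)\dd u .
\]
From now on, constants may also depend on $\ell$ and on the bound for the gradient of $\varphi$. Since $p_t$ is standard Gaussian, $\|S_t\|_4\leq Ct$.

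\begin{theorem}[Loss of memory]\label{thm:memory}
Under the same assumptions, there is $K$ such that, for every local observable and all $t\geq1$,
\[
\|S_t\|_2\leq C\eps^{-K}t^{1/2},\qquad \big\|\E[S_t\,|\,\F_0]\big\|_2\leq C\eps^{-K}t^{1/2-\delta/3}.
\]
In particular, $(q_t\bmod\Gamma)_{t\in\R}$ is ergodic.
\end{theorem}

\section{A hypocoercive estimate on adapted processes}\label{sec:hypo}

In this section we fix a local observable and a real number $n\geq\ell$, and we set $T=n+\ell$ and $B_t=\nabla^2V(q_t)$. Processes on $(0,T)$ are extended by zero after $T$. We write $\langle x,y\rangle=\E\int_0^Tx_t\cdot y_t\dd t$, and $\|\cdot\|$ for the associated norm.

\subsection{Derivatives and functional calculus}

The variable $S_n$ is a function of the path on $(0,T)$, and its gradient $g$ satisfies $|g_t|\leq C$. Define $(a,b)$ by the backward Volterra system
\begin{equation}\label{eq:adjoint}
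b_t=\int_t^T\big(g_u-\eps B_ua_u\big)\dd u,\qquad a_t=\int_t^TR(u-t)\,b_u\dd u .
\end{equation}
By Gronwall's lemma, $a$ and $b$ are bounded by a deterministic constant depending on $T$.

If $(q_0,v)$ is perturbed in the direction $(x_0,h)$, the variation $x$ of the path solves $\dot x_t+\eps\int_0^tR(t-u)B_ux_u\dd u=h_t$. Integration by parts gives
\[
\int_0^Tg\cdot x=\int_0^T(-\dot b+\eps Ba)\cdot x=b_0\cdot x_0+\int_0^Tb\cdot h .
\]
Thus $S_n$ is a Lipschitz $C^1$ function of $(q_0,v)\in\R^d\times L^2(0,T)$. By~\eqref{eq:free} and the chain rule,
\begin{equation}\label{eq:derivatives}
\nabla_{q_0}S_n=b_0,\qquad\nabla_{p_0}S_n=a_0,\qquad
\mathsf D_uS_n=\sqrt2\,\big(J(\D)(a\one_{(0,T)})\big)(u)\quad(u\in\R),
\end{equation}
where $\mathsf D$ is the Malliavin derivative with respect to $W$.

Let $\mathscr S$ be the algebra of analytic functions on $\Cp$ that are real on the real axis and bounded on every half-plane $\Re s\geq\lambda>0$. For $f\in\mathscr S$ and $x\in L^2(0,T)$, define $f(\D)x$ as the restriction to $(0,T)$ of $\e^{-\lambda t}f(\lambda+\D)(\e^{\lambda t}x)$. This does not depend on $\lambda>0$. The operator is anticausal, and the map $f\mapsto f(\D)$ is multiplicative. If $f$ is the Laplace transform of $k$, then $f(\D)x(t)=\int_0^{T-t}k(h)x(t+h)\dd h$.

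Let $\Pi$ be the orthogonal projection onto adapted processes, $(\Pi x)_t=\E[x_t|\F_t]$. The adjoint of a deterministic anticausal operator is causal, so it preserves adapted processes. Hence
\begin{equation}\label{eq:commute}
\Pi f(\D)=\Pi f(\D)\Pi .
\end{equation}
On adapted processes we set $f(N):=\Pi f(\D)$. By~\eqref{eq:commute}, the map $f\mapsto f(N)$ is multiplicative. Plancherel's theorem with $\lambda=1/T$ gives
\begin{equation}\label{eq:calculus}
\|f(N)x\|\leq\e\sup_{\Re s\geq1/T}|f(s)|\;\|x\| .
\end{equation}
For instance, $(N^{-1}x)_t=\E[\int_t^Tx_u\dd u\,|\,\F_t]$. For a Markovian model with generator $\mathcal L$, the operator $N$ corresponds to $-\partial_t-\mathcal L$.

Set
\[
\alpha=\Pi a,\qquad\beta=\Pi b,\qquad y=\Pi g-\eps B\alpha .
\]
The processes $\alpha$ and $\beta$ play the roles of the momentum and position derivatives of the solution to the Kolmogorov equation. Projecting~\eqref{eq:adjoint} gives $\beta=N^{-1}y$ and $\alpha=(1/(sZ))(N)y$. Whenever $f/(1+s)^2\in\mathscr S$, we may therefore define $f(N)\alpha:=(f/(sZ))(N)y$. We write
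\[
\alpha_1=N\alpha,\qquad\alpha_2=N^2\alpha,\qquad X=J(N)\alpha .
\]
Since $Z=s+\hg$, we have
\begin{equation}\label{eq:alpha}
\alpha_2+(s\hg)(N)\alpha+\eps B\alpha=\Pi g,\qquad\beta=\alpha_1+\hg(N)\alpha .
\end{equation}
By~\eqref{eq:G} and~\eqref{eq:derivatives}, the Clark--Ocone formula~\cite[Section 1.3]{Nualart} reads
\begin{equation}\label{eq:clark}
S_n=\E[S_n|\F_0]+\sqrt2\int_0^TX_t\cdot\mathrm dW_t .
\end{equation}
Consequently $\|X\|$ and $\|\Pi g\|$ are both bounded by
\[
Y:=\|S_n\|_2+\|g\|+1 .
\]
The norm of $X$ is our substitute for the Dirichlet form. It does not control $\alpha$ directly, because $J(0)=0$.

\begin{proposition}[Hypocoercivity]\label{prop:hypo}
With $\kappa=1+(m+2)/\delta$, we have
\[
\|\alpha\|+\|\beta\|\leq C\big(\eps^{-1}\log T\big)^\kappa\,Y .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:hypo}}

We first show that the noise controls $\alpha$ away from zero frequency.

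\begin{lemma}\label{lem:interp}
We have $\|\alpha_1\|+\|\alpha_2\|\leq C(\|\alpha\|+Y)$. For $f\in\{s,\hg,s\hg\}$ and all $\eta\in(0,1]$,
\[
\|f(N)\alpha\|\leq C\eta^\delta\|\alpha\|+C\eta^{-m-2}Y ,
\]
with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Let $\chi(s)=\big(s/(s+\eta)\big)^m(1+\eta s)^{-m-2}$. On $\Cp$,
\[
|\chi(s)|\leq\eta^{-m-2}\min(|s|^m,|s|^{-m-2}),\qquad|1-\chi(s)|\leq C\eta^\delta(|s|^{-\delta}+|s|^\delta).
\]
Each of the three functions $f$ is bounded by $C\max(|s|^\delta,|s|^{2-\delta})$. Lemma~\ref{lem:symbols} then gives
\[
|f\chi/J|\leq C\eta^{-m-2},\qquad |f(1-\chi)|\leq C\eta^\delta|1+s|^2 .
\]
Put $x=(1+N)^2\alpha=\alpha+2\alpha_1+\alpha_2$. Writing $f=f(1-\chi)+f\chi$ and using~\eqref{eq:calculus}, we obtain
\begin{equation}\label{eq:interp}
\|f(N)\alpha\|\leq C\eta^\delta\|x\|+C\eta^{-m-2}\|X\| .
\end{equation}
By~\eqref{eq:alpha}, $\|x\|\leq C\|\alpha\|+Y+2\|\alpha_1\|+\|(s\hg)(N)\alpha\|$. Applying~\eqref{eq:interp} with a small fixed $\eta$ to the last two terms yields $\|x\|\leq C(\|\alpha\|+Y)$. Both claims follow.
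\end{proof}

Since $\alpha=N^{-1}\alpha_1$ and $\alpha_1=N^{-1}\alpha_2$, both processes have continuous versions that vanish at time $T$ and satisfy
\[
\mathrm d\alpha=-\alpha_1\dd t+\mathrm dM,\qquad\mathrm d\alpha_1=-\alpha_2\dd t+\mathrm dM',
\]
where $M$ and $M'$ are square integrable martingales. It\^o's formula for $|\alpha|^2$ and $|\alpha_1|^2$ gives
\begin{equation}\label{eq:energy}
\E|\alpha_0|^2+\E[M]_T=2\langle\alpha,\alpha_1\rangle,\qquad
\E|\alpha_1(0)|^2+\E[M']_T=2\langle\alpha_1,\alpha_2\rangle .
\end{equation}
Next we differentiate a mixed product. It is the counterpart of the mixed terms in the norm of~\cite{PSV}, now weighted by the Hessian.

\begin{lemma}\label{lem:mixed}
We have $|\langle B\alpha,\alpha_2\rangle|\leq C\|\alpha_1\|\big(\|\alpha\|+Y+\||p|\alpha\|\big)$.
\end{lemma}

\begin{proof}
The process $B$ is bounded and absolutely continuous, with $|\dot B|\leq C|p|$. It\^o's formula for $\alpha\cdot B\alpha_1$ gives
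\[
\langle B\alpha,\alpha_2\rangle=-\langle B\alpha_1,\alpha_1\rangle+\langle\dot B\alpha,\alpha_1\rangle
+\E\big[\alpha_0\cdot B_0\alpha_1(0)\big]+\E\sum_{i,j}\int_0^TB^{ij}_t\dd[M^i,M'^j]_t .
\]
The stochastic integrals have mean zero by the inequalities of Doob and Burkholder--Davis--Gundy. By the Kunita--Watanabe inequality and~\eqref{eq:energy}, the last two terms are bounded by $C\|\alpha_1\|(\|\alpha\|\|\alpha_2\|)^{1/2}$. We conclude with the first claim of Lemma~\ref{lem:interp}.
\end{proof}

Together with~\eqref{eq:alpha}, this lemma will control $B\alpha$. The next one handles the degeneracy of the Hessian. It is the only place where Assumption~\ref{ass:V} is used.

\begin{lemma}\label{lem:observe}
We have $\|\alpha\|^2\leq C\|B\alpha\|^2+C\|\alpha_1\|(\|\alpha\|+Y)$.
\end{lemma}

\begin{proof}
We first show that, for every $t\geq0$ and every $\F_t$-measurable vector $\xi$,
\begin{equation}\label{eq:irreducible}
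\E\big[|B_{t+1}\xi|^2\,\big|\,\F_t\big]\geq c|\xi|^2 .
\end{equation}
The function $u\mapsto\int_0^{1-u}G$ is not zero in $L^2(0,1)$. Let $\psi$ be its normalization, and let $\zeta=\int_0^1\psi(u)\dd W_{t+u}$. This is a standard Gaussian vector, independent of $\F_t$ and of the part of $W$ orthogonal to it. Freeze all the randomness except $\zeta$, and write $q_{t+1}=Q(\zeta)$.

By~\eqref{eq:G}, the free velocity does not depend on $\zeta$ before time $t$, and $v_{t+h}$ depends on it through the term $\sqrt2(G*\psi)(h)\zeta$. Hence~\eqref{eq:mild} gives
\[
Q(\zeta)=Q(0)+c_1\zeta+\mathcal R(\zeta),\qquad c_1=\sqrt2\int_0^1G*\psi>0,\qquad|\mathcal R|\leq\|\nabla V\|_\infty .
\]
By Gronwall's lemma on $[t,t+1]$, the map $Q$ is Lipschitz with a deterministic constant independent of $t$.

Let $|\xi|=1$. By Assumption~\ref{ass:V} and compactness of the sphere, there is a point $z$ with $|\nabla^2V(z)\xi|\geq2c_0$, where $c_0>0$ does not depend on $\xi$. By periodicity we may take $|z-Q(0)|\leq C$. Brouwer's theorem, applied to $\zeta\mapsto(z-Q(0)-\mathcal R(\zeta))/c_1$, gives $\zeta_*$ with $Q(\zeta_*)=z$ and $|\zeta_*|\leq C$. Then $|\nabla^2V(Q(\zeta))\xi|\geq c_0$ on a ball of fixed radius around $\zeta_*$. The Gaussian measure of this ball is bounded below, which proves~\eqref{eq:irreducible}.

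Taking $\xi=\alpha_t$, we find
\[
\E|\alpha_t|^2\leq C\,\E|B_{t+1}\alpha_{t+1}|^2+C\,\E|\alpha_{t+1}-\alpha_t|^2 .
\]
Moreover $\int_0^T\E|\alpha_{t+1}-\alpha_t|^2\dd t\leq2\|\alpha_1\|^2+2\E[M]_T$. The result follows from~\eqref{eq:energy} and Lemma~\ref{lem:interp}.
\end{proof}

It remains to treat large momenta. Because $p_t$ is Gaussian, any polynomial bound on a higher moment of $\alpha$ is enough.

\begin{lemma}\label{lem:tail}
We have $\||p|\alpha\|\leq(\log T)\|\alpha\|+C$.
\end{lemma}

\begin{proof}
Write $\|x\|_*=\operatorname{ess\,sup}_{t<T}\|x_t\|_4$, which is finite for $\alpha$, $\beta$ and $y$. Since $|R|\leq1$, we have $\|\alpha\|_*\leq T\|\beta\|_*$, and so $\|y\|_*\leq C+CT\|\beta\|_*$.

For $\mu\geq1$, let $h(s)=\mu/(\mu+s)$. This is the Laplace transform of a probability density, so $h(N)$ is a contraction for $\|\cdot\|_*$. With $k=m+2$,
\[
\beta-h(N)^k\beta=\mu^{-1}\sum_{j=1}^kh(N)^jy .
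\]
Choosing $\mu$ to be a large fixed multiple of $T$, we deduce $\|\beta\|_*\leq2\|h(N)^k\beta\|_*+C$.

Now $h(N)^k\beta=f(N)X$ with $f=h^kZ/J$. By Lemma~\ref{lem:symbols}, $|f(s)|\leq CT^{2m+2}/(1+|s|)$ for $\Re s\geq1/T$. By the Paley--Wiener theorem, $f$ is the Laplace transform of a function whose norm in $L^2(0,T)$ is at most $CT^{2m+2}$. The Cauchy--Schwarz inequality in time and the Burkholder--Davis--Gundy inequality for~\eqref{eq:clark} give
\[
\|f(N)X\|_*\leq CT^{2m+2}\Big\|\Big(\int_0^T|X_t|^2\dd t\Big)^{1/2}\Big\|_4\leq CT^{2m+2}\|S_n\|_4\leq CT^{2m+3}.
\]
Thus $\|\alpha\|_*\leq CT^{2m+4}$. Since each $p_t$ is standard Gaussian,
\[
\E\int_0^T|p_t|^2|\alpha_t|^2\one_{|p_t|>\log T}\dd t\leq T\|\alpha\|_*^2\,\Big(\E\big[|p_0|^4\one_{|p_0|>\log T}\big]\Big)^{1/2}\leq C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hypo}]
Let $L=\log T\geq1$. The inner product of the first equation in~\eqref{eq:alpha} with $B\alpha$ gives
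\[
\eps\|B\alpha\|^2\leq|\langle B\alpha,\alpha_2\rangle|+C\|\alpha\|\big(\|(s\hg)(N)\alpha\|+Y\big).
\]
We combine this with Lemmas~\ref{lem:mixed}, \ref{lem:observe} and~\ref{lem:tail}, and then apply Lemma~\ref{lem:interp}:
\begin{align*}
\eps\|\alpha\|^2&\leq C\big(\|\alpha_1\|+\|(s\hg)(N)\alpha\|+Y\big)\big(L\|\alpha\|+Y\big)\\
&\leq C\big(\eta^\delta\|\alpha\|+\eta^{-m-2}Y\big)\big(L\|\alpha\|+Y\big).
\end{align*}
Choose $\eta^\delta=c\eps/L$, with $c$ so small that the term in $\|\alpha\|^2$ can be absorbed on the left. Then
\[
\|\alpha\|^2\leq C(L/\eps)^\kappa\big(\|\alpha\|Y+Y^2\big),
\]
which is the bound on $\alpha$. The bound on $\beta$ follows from~\eqref{eq:alpha} and Lemma~\ref{lem:interp} with $\eta=1$.
\end{proof}

\section{The diffusive limit}\label{sec:limit}

Set $w(t)=\|S_t\|_2$ and $P(t)=\|\E[S_t|\F_0]\|_2$. We proceed in three steps:
\begin{enumerate}
\item[(i)] Proposition~\ref{prop:hypo} and a Poincar\'e inequality show that $P(n)$ is smaller than $w(n)+\sqrt n$ by a power of $n$;
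\item[(ii)] it follows that the variance is almost additive, hence at most linear in time;
\item[(iii)] we apply a martingale approximation and check that the limit is nondegenerate.
\end{enumerate}

\subsection{Influence of the past}

For $x\in H^1(0,\infty)$, let $\K x$ be the restriction of $J(\D)(x\one_{(0,\infty)})$ to $(-\infty,0)$. Since $\theta<1/2$, the map $\K\colon H^1(0,\infty)\to L^2(-\infty,0)$ is bounded. For $x\in H^1(0,T)$ with $x(T)=0$, we write $\K_tx=\K(x(t+\cdot))$. The process $a$ belongs to this class, because $s/Z\in\mathscr S$.

\begin{lemma}\label{lem:hankel}
For such $x$ and $T\geq1$, we have $\int_0^T\|\K_tx\|_{L^2}^2\dd t\leq CT^{1-\delta}\int_0^T|x|^2$.
\end{lemma}

\begin{proof}
Let $e_s(u)=\e^{-su}\one_{u>0}$ with $\Re s=\lambda:=1/T$. The Fourier transform of $J(\D)e_s$ is
\[
\frac{J(\ri\omega)}{s-\ri\omega}=\frac{J(s)}{s-\ri\omega}+\frac{J(\ri\omega)-J(s)}{s-\ri\omega}.
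\]
The first term is the transform of a function supported in $(0,\infty)$. The second extends to an element of the Hardy space of $\Cp$, so it is the transform of a function supported in $(-\infty,0)$. By Lemma~\ref{lem:symbols} and because $\delta\leq1/2$,
\[
\|\K e_s\|_{L^2}^2\leq C\int_\R\frac{\varpi(|s-\ri\omega|)}{|s-\ri\omega|^2}\dd\omega\leq C\big(\lambda^{\delta-1}+\lambda^{-\delta}\big)\leq CT^{1-\delta}.
\]
If $x\in C_c^\infty(\R)$, write $x(t)=\int\widetilde x(\omega)\e^{-(\lambda+\ri\omega)t}\dd\omega$. Then $\K_tx=\int\widetilde x(\omega)\e^{-(\lambda+\ri\omega)t}\K e_{\lambda+\ri\omega}\dd\omega$, and Plancherel's theorem gives
\[
\int_\R\e^{2\lambda t}\|\K_tx\|_{L^2}^2\dd t\leq CT^{1-\delta}\int_\R\e^{2\lambda t}|x|^2\dd t .
\]
By density, this holds for compactly supported $x\in H^1(\R)$. To conclude, extend the given $x$ to a short interval left of $0$, and let the length of that interval tend to zero.
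\end{proof}

\begin{proposition}\label{prop:past}
For $n\geq\ell$, we have $P(n)\leq C\eps^{-\kappa}n^{-\delta/3}\big(w(n)^2+n\big)^{1/2}$.
\end{proposition}

\begin{proof}
Let $(a^t,b^t)$ be the solution of~\eqref{eq:adjoint} associated with $S_t$. The variable $\E[S_t|\F_0]$ is a centered function of $q_0\in\T$, of $p_0$ and of the past of $W$. These three are independent, and their laws satisfy Poincar\'e inequalities with constants uniform in $\eps$. By tensorization and~\eqref{eq:derivatives},
\begin{equation}\label{eq:poincare}
P(t)^2\leq C\,\E\Big(\big|\E[b^t_0|\F_0]\big|^2+\big|\E[a^t_0|\F_0]\big|^2+\big\|\E[\K a^t|\F_0]\big\|_{L^2}^2\Big).
\end{equation}
The pair $(a^t,b^t)$ is a function of the path modulo $\Gamma$. By Proposition~\ref{prop:stationary}, the right-hand side of~\eqref{eq:poincare} is unchanged if we shift the path in time and shift the conditioning accordingly.

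Let $0<t<n$, and write $S_n=S_t+S_{n-t}\circ\tau_t$. By linearity of~\eqref{eq:adjoint}, on $(t,T)$ the pair $(a,b)$ of Section~\ref{sec:hypo} is the sum of $(a^t,b^t)$ and of the shift of $(a^{n-t},b^{n-t})$. The pair $(a^t,b^t)$ vanishes after time $t+\ell$. By Gronwall's lemma it is bounded by $C$ on $[t,t+\ell]$, and $\|a^t\|_{H^1(t,\infty)}\leq C$ since $s/Z\in\mathscr S$. Therefore
\[
P(n-t)^2\leq C\Big(1+\E|\beta_t|^2+\E|\alpha_t|^2+\E\big\|\E[\K_ta|\F_t]\big\|_{L^2}^2\Big).
\]
By Lemma~\ref{lem:hankel}, the map $x\mapsto(\K_tx)_{t<T}$ extends to a bounded anticausal operator on $L^2(0,T)$. As in~\eqref{eq:commute}, we may replace $a$ by $\alpha$ under the conditional expectation. We integrate in $t$ and use Proposition~\ref{prop:hypo}, together with $T\leq2n$ and $Y^2\leq C(w(n)^2+n)$:
\[
\int_0^nP(t)^2\dd t\leq C\big(n+\|\beta\|^2+T^{1-\delta}\|\alpha\|^2\big)\leq Cn^{1-\delta}\big(\eps^{-1}\log n\big)^{2\kappa}\big(w(n)^2+n\big).
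\]
Finally, stationarity gives $P(n)\leq P(t)+P(n-t)$. Hence $P(n)^2\leq\frac4n\int_0^nP^2$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:memory}: almost additivity of the variance}

For $n\geq\ell$, we have $w(2n)^2=2w(n)^2+2\E[S_n\,(S_n\circ\tau_n)]$. The variable $S_{n-\ell}$ is $\F_n$-measurable, and $\|S_n-S_{n-\ell}\|_2\leq C$. Thus
\[
\big|\E[S_n\,(S_n\circ\tau_n)]\big|\leq(w(n)+C)P(n)+Cw(n).
\]
In terms of $U(n)=1+w(n)^2/n$, Proposition~\ref{prop:past} gives
\begin{equation}\label{eq:dyadic}
|U(2n)-U(n)|\leq C\eps^{-\kappa}n^{-\delta/3}\,U(n).
\end{equation}
Let $n_0=\ell\,\eps^{-3\kappa/\delta}$. On $[1,2n_0]$ we have $U\leq Cn_0$, because $w(n)\leq Cn$. For $n\in[n_0,2n_0]$, iterating~\eqref{eq:dyadic} yields
\[
U(2^jn)\leq U(n)\prod_{i\geq0}\big(1+C2^{-i\delta/3}\big)\leq Cn_0 .
\]
So $U\leq C\eps^{-3\kappa/\delta}$ on $[1,\infty)$. This is the first estimate of the theorem. The second then follows from Proposition~\ref{prop:past}.

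Functions of the form $\varphi_0\big(\int_0^\ell f_1(u,q_u)\dd u,\dots,\int_0^\ell f_j(u,q_u)\dd u\big)$, with $\varphi_0\in C_c^\infty$ and with $f_i$ smooth and periodic in $q$, are local observables. Their time shifts are dense in the $L^2$ space of the stationary process. Since $S_t/t\to0$ in $L^2$ for each of them, the process is ergodic.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}: convergence and nondegeneracy}

For a unit vector $\xi$, take $\varphi(q)=\xi\cdot\int_0^1(q_{u+1}-q_u)\dd u$, which is centered. With $\Lambda(u)=\max(0,1-|1-u|)$,
\begin{equation}\label{eq:displacement}
S_n=\xi\cdot\int_0^2\Lambda(u)(q_{n+u}-q_u)\dd u,\qquad\big\|S_n-\xi\cdot(q_n-q_0)\big\|_2\leq C .
\end{equation}

\paragraph{Step 1: Convergence.}
We use the following result. Let $(\zeta_j)$ be a centered, square integrable, stationary sequence on an ergodic dynamical system, adapted to a stationary filtration $(\mathcal G_j)$, with partial sums $\Sigma_j$. Suppose that
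\[
\sum_{j\geq1}j^{-3/2}\big\|\E[\Sigma_j|\mathcal G_0]\big\|_2<\infty .
\]
Then $\|\Sigma_j-\mathcal M_j\|_2=o(\sqrt j)$ for a martingale $\mathcal M$ with stationary square integrable increments~\cite{MW}. Moreover, $(j^{-1/2}\Sigma_{\lfloor jt\rfloor})_{t\geq0}$ converges weakly to a multiple of Brownian motion~\cite{PU}.

The ergodic flow $(\tau_t)$ has at most countably many eigenvalues, so $\tau_h$ is ergodic for some $h>0$. By Theorem~\ref{thm:memory} and~\eqref{eq:displacement}, the result above applies to each coordinate of $q_{jh}-q_{(j-1)h}$. This gives tightness and a vector martingale approximation. Let $2hD_\eps$ be the covariance matrix of the martingale increments. The functional central limit theorem for martingales with stationary ergodic increments identifies the finite-dimensional limits.

By stationarity and square integrability, $\max_{i\leq j}\int_{(i-1)h}^{ih}|p_u|\dd u=o(\sqrt j)$ in probability. The convergence therefore extends from multiples of $h$ to continuous time.

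\paragraph{Step 2: Mean squared displacement.}
The martingale approximation shows that $w(t)^2/t\to2\xi\cdot D_\eps\xi$. Hence $|D_\eps|\leq C\eps^{-3\kappa/\delta}$. Summing~\eqref{eq:dyadic} over $t,2t,4t,\dots$ gives, for $t\geq\ell$ and after increasing $K$,
\begin{equation}\label{eq:rate}
\big|w(t)^2-2t\,\xi\cdot D_\eps\xi\big|\leq C\eps^{-K}t^{1-\delta/3}.
\end{equation}
The same bound is trivial for $1\leq t\leq\ell$. With~\eqref{eq:displacement}, this proves~\eqref{eq:msd}.

\paragraph{Step 3: Positivity.}
For our observable, $g_u=(\Lambda(u-n)-\Lambda(u))\xi$, so $\|g\|\leq C$. Let $t\in[2,n]$, and consider
\[
\Psi=\xi\cdot\int_0^2\Lambda(u)\,q_{n-t+u}\dd u .
\]
The computation leading to~\eqref{eq:derivatives} shows that $b_t$ is the shift by $t$ of $\nabla_{q_0}\Psi$. The function $\Psi-\xi\cdot q_0$ is periodic in $q_0$, so its gradient integrates to zero over a cell. Since $q_0$ is independent of $v$, with density proportional to $\e^{-\eps V}$,
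\[
\E\big[\e^{\eps V(q_t)}\beta_t\big]=\E\big[\e^{\eps V(q_0)}\nabla_{q_0}\Psi\big]=\frac{|\T|}{\int_\T\e^{-\eps V}}\;\xi .
\]
It follows that $\|\beta\|^2\geq c(n-2)$. Proposition~\ref{prop:hypo} then gives
\[
\sqrt n\leq C\big(\eps^{-1}\log n\big)^\kappa\big(w(n)+1\big).
\]
If $\xi\cdot D_\eps\xi$ were zero, this would contradict~\eqref{eq:rate} for large $n$. Hence $D_\eps$ is positive definite.\hfill$\square$

\section{Conclusions}\label{sec:conclusions}

For the super-Ohmic baths of Assumption~\ref{ass:rho}, we have shown that the equilibrium GLE in a periodic potential is diffusive if and only if the potential has no direction of translation invariance. The Hessian of the potential supplies the friction that the bath lacks at zero frequency. Several questions remain.
\begin{itemize}
\item Our exponent $K$ is surely not sharp. Second-order perturbation theory suggests that $D_\eps$ is of order $\eps^{-2}$ as $\eps\to0$, but we have not proved this.
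\item Spectral densities with an exponential or sharp cutoff are not covered, because the corresponding noise has no causal representation.
\item For random potentials, the Poincar\'e inequality in~\eqref{eq:poincare} would have to be replaced by a mixing property of the environment.
\end{itemize}

\appendix

\section{Estimates on the bath}\label{app:symbols}

We prove Lemma~\ref{lem:symbols}. Let $r=|s|$ and $x=\Re s$. The kernel $2s/(\pi(s^2+\omega^2))$ has positive real part and integrates to 1 over $\omega>0$. This gives $\Re\hg>0$. Since $|s^2+\omega^2|\geq|r^2-\omega^2|$, it also gives
\[
|\hg(s)-\rho(r)|\leq\frac2\pi\int_0^\infty\frac{r\,|\rho(\omega)-\rho(r)|}{|r^2-\omega^2|}\dd\omega .
\]
For $\omega\in[r/2,2r]$, we have $|\rho(\omega)-\rho(r)|\leq C\varpi(r)|\omega-r|/r$. Elsewhere, we use $\rho(\omega)\leq A\varpi(r)\max(1,\omega/r)^{1-\delta}$. Thus $|\hg(s)|\leq C\varpi(r)$.

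Assumption~\ref{ass:rho} implies $|\log\rho(\omega)-\log\rho(r)|\leq A|\log(\omega/r)|$. The same argument therefore yields
\[
\Big|\log J(s)-\tfrac12\log\rho(r)\Big|\leq\frac A\pi\int_0^\infty\frac{|\log u|}{|1-u^2|}\dd u<\infty .
\]
Since $\rho(1)\min(r,1/r)^A\leq\rho(r)\leq A\varpi(r)$, the two bounds on $|J|$ follow.

Differentiating~\eqref{eq:symbols} gives
\[
\frac{J'(s)}{J(s)}=\frac1\pi\int_0^\infty\frac{\omega^2-s^2}{(s^2+\omega^2)^2}\log\frac{\rho(\omega)}{\rho(r)}\dd\omega .
\]
Using $|s^2+\omega^2|\geq c(r+\omega)(x+|\omega-r|)$, we obtain
\[
\left|\frac{J'(s)}{J(s)}\right|\leq C\int_0^\infty\frac{|\log(\omega/r)|}{(x+|\omega-r|)^2}\dd\omega\leq\frac Cr\Big(1+\log\frac rx\Big).
\]
As $\varpi(r)\leq\varpi(x)(r/x)^{1-\delta}$, it follows that $|J'(s)|\leq C\varpi(x)^{1/2}/x$. The right-hand side decreases in $x$. Set $h=|s-z|$ and integrate along the segments $s\to s+h\to z+h\to z$. This gives $|J(s)-J(z)|\leq C\varpi(h)^{1/2}$.\hfill$\square$

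\section{The stationary solution}\label{app:stationary}

We prove Proposition~\ref{prop:stationary}. The first two parts are classical for regular kernels~\cite{Kubo,Zwanzig}.

\paragraph{(i) The free velocity.}
Since $|Z(1+\ri\omega)|\geq c(1+|\omega|)$ and $\theta<1/2$, the function $\e^{-u}R(u)\one_{u>0}$ belongs to $H^\theta(\R)$. Multiplication by $\e^{-u}\one_{u>0}$ is bounded on $H^\theta(\R)$. Hence $t\mapsto r_t$ is continuous into $H^\theta(\R)$, with norm $O(\e^{|t|})$. So $v$ is well defined and continuous in mean square, and we take a measurable version.

For real $s$, let $e_s(u)=\e^{-su}\one_{u>0}$ if $s>1$, and $e_s(u)=-\e^{-su}\one_{u<0}$ if $s<-1$. In both cases the Fourier transform of $e_s$ is $1/(s-\ri\omega)$. Extend $\hg$ and $Z$ to negative $s$ as odd functions. By~\eqref{eq:free},
\begin{equation}\label{eq:laplace}
v(e_s):=\int_\R e_s(t)\,v_t\dd t=\frac{p_0+F(e_s)}{Z(s)} .
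\end{equation}
For each coordinate and for $s+z\neq0$, partial fractions give $\E[F(e_s)F(e_z)]=(\hg(s)+\hg(z))/(s+z)$. Therefore
\[
\E\big[v(e_s)v(e_z)\big]=\frac{1/Z(s)+1/Z(z)}{s+z}=\int_\R\frac{\sigma(\mathrm d\omega)}{(s-\ri\omega)(z+\ri\omega)} .
\]
By uniqueness of Laplace transforms, $v$ has covariance $R(t-u)\mathbf I_d$.

\paragraph{(ii) Stationarity.}
The argument applies to~\eqref{eq:mild} for any symmetric probability measure $\sigma$. Suppose first that $\sigma$ has finite support. Then $R(t)=e\cdot\e^{t\Omega}e$ for a unit vector $e$ and a skew-symmetric matrix $\Omega$. In law, $v^i_t=e\cdot\e^{t\Omega}y^i_0$ with independent standard Gaussian vectors $y^i_0$. Equation~\eqref{eq:mild} becomes
\[
\dot q^i=p^i=e\cdot y^i,\qquad\dot y^i=\Omega y^i-\eps\,\partial_iV(q)\,e,\qquad1\leq i\leq d .
\]
This flow is divergence free and conserves $\eps V(q)+\frac12\sum_i|y^i|^2$. It therefore preserves the initial law on the torus. Thus $q\bmod\Gamma$ is stationary and $p_t$ is standard Gaussian.

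In general, replace $\e^{\ri\omega t}$ by $\e^{\ri\phi_j(\omega)t}$ in the spectral representations of $v$ and $R$. Here the $\phi_j$ are odd functions with finitely many values, and $\phi_j(\omega)\to\omega$. The approximations of $v_t$ converge in $L^2$, and those of $R(t)$ converge, both locally uniformly in $t$. By Gronwall's lemma the solutions of~\eqref{eq:mild} converge as well, and both properties pass to the limit.

\paragraph{(iii) The filtration.}
Let $t\geq0$. By~\eqref{eq:mild}, and by lifting paths from $\T$ to $\R^d$, the process $(q_u\bmod\Gamma)_{u\leq t}$ generates the same completed $\sigma$-field as $q_0$ and $(v_u)_{u\leq t}$. It remains to show that, in each coordinate, $(v_u)_{u\leq t}$ spans the Gaussian space generated by $p_0$ and the increments of $W$ before $t$. One inclusion holds because $J(\D)$ is anticausal.

For the other, note that $v_0=p_0$, and let $f\in L^2(-\infty,t)$ be such that $\int f\dd W$ is orthogonal to $v_u$ for all $u\leq t$. By~\eqref{eq:laplace}, $f$ is orthogonal to $J(\D)e_s$ for all $s<-1$. Up to sign, the transforms of these functions are $z\mapsto J(z)/(|s|+z)$. By analyticity in $s$, their closed span contains $J(z)/(1+z)^j$ for all $j\geq1$. Since $J/(1+z)$ is outer, Beurling's theorem shows that this span is the whole Hardy space of $\Cp$. Thus $f=0$ on $(-\infty,0)$.

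By~\eqref{eq:G}, we then have $G*f=0$ on $(0,t)$. The support of $G$ contains $0$, so Titchmarsh's convolution theorem gives $f=0$.\hfill$\square$

\end{document}
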